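\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\rank}{\operatorname{rank}}
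\newcommand{\ep}{\varepsilon}
\newcommand{\ii}{\sqrt{-1}}

\title{A short proof of the classification of \\
uniformly outer $\Z^2$-actions on UHF algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Katsura and Matui
which classifies uniformly outer actions of $\Z^2$
on an arbitrary UHF algebra up to cocycle conjugacy.
Apart from elementary facts, it uses only
Nakamura's Rohlin type theorem and Bott periodicity.
The range of the invariant and
the classification up to outer conjugacy are recovered as well.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

In \cite{KM}, T. Katsura and H. Matui attached
a $K$-theoretical invariant $[\alpha]$
to each action $\alpha$ of $\Z^2$ on a UHF algebra.
They proved that two uniformly outer actions are cocycle conjugate
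exactly when their invariants agree (\cite[Theorem 6.5]{KM}).
The present paper gives a simpler proof of this result
(see Theorem \ref{main1}).

Let us review the earlier work.
R. H. Herman and A. Ocneanu used Rohlin towers
to approximate cocycles of an automorphism of a UHF algebra
by coboundaries (\cite{HO}),
and A. Kishimoto classified the uniformly outer $\Z$-actions (\cite{K}).
H. Nakamura proved a Rohlin type theorem for $\Z^2$
and treated product type actions (\cite{N}).
The proof in \cite{KM} rests on Nakamura's theorem,
on Kishimoto's classification,
and on the theorem of S. Eilers, T. A. Loring and G. K. Pedersen
on almost commuting unitary matrices (\cite{ELP}).
Matui later gave a second proof (\cite[Theorem 6.6]{M1}, see also \cite{MS}).
It covers more AF algebras, and uses
the AT structure of the crossed product by one generator,
the $\operatorname{OrderExt}$ invariant and
an equivariant intertwining argument.
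For UHF algebras of infinite type, where the invariant vanishes,
uniqueness is known for larger groups (\cite{M2},\cite{S}).
A recent preprint of E. Gardella (\cite{G}) classifies
a far wider class of actions by means of equivariant $KK$-theory.

Our aim is to prove the theorem for all UHF algebras with few tools.
Of the three results on which \cite{KM} rests, we keep only Nakamura's.
There are three changes.
First, loops of unitary matrices have to be contracted
with estimates independent of the size of the matrices.
We regard all these loops as a single loop in a product of matrix algebras
and apply Bott periodicity to it.
This replaces \cite{ELP} and the analysis of eigenvalues
in \cite[Section 4]{KM}.
Second, we prove cohomology vanishing for families
which satisfy the cocycle identity
only modulo central sequences of trivial determinant.
The error need not be small in norm.
So we never have to construct an almost cocycle and
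correct its $K$-theoretical obstruction,
which is where \cite{KM} uses Kishimoto's classification,
and the theory of admissible cocycles is not needed.
Third, we identify $[\alpha]$ with a commutator
in a central extension of $\Aut(A)$.
When $[\alpha]=[\beta]$, a family of the above kind relating $\alpha$ to $\beta$
is then given by an explicit formula.

Much is borrowed.
The overall plan, the invariant, and
the idea of spreading a square of unitaries over a Rohlin tower
come from \cite{KM}.
The model actions are variants of those in \cite{N} and \cite{KM}.
The determinant is modelled on that of
P. de la Harpe and G. Skandalis (\cite{HS}), and the last step is
the intertwining argument of D. E. Evans and Kishimoto (\cite{EK}).
Taking products to obtain uniform estimates is a familiar device
(see \cite{GL} for example).
Lemma \ref{fill1} is close to the known computation of
the fundamental group of the unitary group
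of a finite von Neumann algebra (\cite{ASS},\cite{H}),
and it removes the stabilization in the manner of \cite{R}.
The central extension is suggested by
K. Thomsen's computation of $\pi_1(\Aut(A))$ (\cite{T}).

The paper is arranged in the following way.
Section 2 fixes notation and states the results that we quote.
In Section 3 we construct the central extension.
Section 4 contains the cohomology vanishing theorem.
In Section 5 we describe the invariant and its range.
The classification theorems are proved in Section 6.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}

Throughout, $A$ is an (infinite dimensional) UHF algebra
with tracial state $\tau$ and unitary group $U(A)$.
Every automorphism of $A$ is approximately inner and preserves $\tau$.
Fix unital subalgebras $\C=A_0\subset A_1\subset\cdots$
with dense union and $A_n\cong M_{d_n}$, and put
\[ B_n=A\cap A_n',\qquad K=\tau(K_0(A))=\bigcup_nd_n^{-1}\Z. \]
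The groups $d_nK=\tau(K_0(B_n))$ decrease with $n$, and
each number in $d_nK\cap[0,1]$ is the trace of a projection in $B_n$.
We set $A^\infty=\ell^\infty(\N,A)/c_0(\N,A)$ and $A_\infty=A^\infty\cap A'$.
Automorphisms of $A$ act on sequences term by term.

Let $\xi_1=(1,0)$ and $\xi_2=(0,1)$.
For an action $\alpha$ of $\Z^2$ on $A$ we write $\alpha_i=\alpha_{\xi_i}$.
The set of actions carries the topology of pointwise norm convergence,
which is metrizable.
An $\alpha$-cocycle is a family $\{u_g\}_{g\in\Z^2}$ in $U(A)$
with $u_g\alpha_g(u_{g'})=u_{g+g'}$.
It defines an action $\alpha^u_g=\Ad u_g\circ\alpha_g$.
If $u$ is a coboundary, that is, $u_g=v\alpha_g(v^*)$ for some $v\in U(A)$,
then $\alpha^u=\Ad v\circ\alpha\circ\Ad v^*$.
We call $\alpha$ and $\beta$ cocycle conjugate
if $\beta$ is conjugate to $\alpha^u$ for some $\alpha$-cocycle $u$.
We call them outer conjugate if $\beta$ is conjugate to an action
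of the form $g\mapsto\Ad u_g\circ\alpha_g$ with arbitrary unitaries $u_g$.
Both are equivalence relations.

\begin{df}[{\cite[Definition 1.2]{K}}]
An action $\alpha$ of $\Z^2$ on $A$ is uniformly outer if,
given $g\neq0$, $a\in A$ and $\ep>0$,
every non-zero projection of $A$ is a finite sum of projections $p_j$
with $\lVert p_ja\alpha_g(p_j)\rVert<\ep$.
\end{df}

For $m=(m_1,m_2)\in\N^2$, let $\Z_m=\Z/m_1\Z\times\Z/m_2\Z$.

\begin{thm}[{\cite[Theorem 3]{N}}]\label{Rohlin}
Let $\alpha$ be a uniformly outer action of $\Z^2$ on $A$ and let $M\in\N$.
There exist a finite disjoint union $\Omega$ of sets $\Z_m$
with $m_1,m_2\geq M$,
and projections $\{e_\omega\}_{\omega\in\Omega}$ in $A_\infty$, such that
\[ \sum_{\omega\in\Omega}e_\omega=1,\qquad
\alpha_i(e_\omega)=e_{\omega+\xi_i}\quad(i=1,2). \]
\end{thm}

By passing to a subsequence of the representing sequences,
one can make the $e_\omega$ commute with
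any given finite subset of $A^\infty$.

We use Bott periodicity in the form of the surjectivity of the Bott map.

\begin{thm}[{\cite[Theorem 11.1.2]{RLL}}]\label{Bott}
Let $B$ be a unital $C^*$-algebra and
let $F:[0,1]\to U(B)$ be a continuous loop based at $1$.
There exist $j\in\N$ and projections $P,Q\in M_j(B)$ such that
$F\oplus1_{j-1}$ is homotopic, through loops in $U(M_j(B))$, to
$t\mapsto e^{2\pi\ii tP}e^{-2\pi\ii tQ}$.
\end{thm}

For a piecewise smooth path $h:[0,1]\to U(A)$, put
\[ W(h)=\frac{1}{2\pi\ii}\int_0^1\tau(\dot h(t)h(t)^*)\,dt\in\R. \]
The following elementary facts will be used without comment
(see \cite[Lemma 1]{HS}).
The number $W(h)$ is additive under concatenation and under pointwise products.
It is unchanged by automorphisms, by multiplication by constant unitaries,
and by homotopies fixing the end points.
If $h$ is a loop in a unital subalgebra isomorphic to $M_d$,
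then $dW(h)$ is the winding number of $\det h$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Determinants of central sequences}

From now on we disregard finitely many terms of any sequence.
Let $\cU$ be the group of sequences $x=(x^{(k)})_k$ in $U(A)$.
Sequences whose difference merely tends to zero are \emph{not} identified.
We write $\lVert x-y\rVert=\limsup_k\lVert x^{(k)}-y^{(k)}\rVert$,
which is the distance between the images of $x$ and $y$ in $A^\infty$.
Let $\cG\subset\cU$ be the subgroup of those $x$ for which
$\Ad x^{(k)}$ converges pointwise to an automorphism $\rho(x)$.
The homomorphism $\rho:\cG\to\Aut(A)$ is surjective,
and its kernel $\cC$ consists of the central sequences of unitaries.
Both $\cG$ and $\cC$ are invariant under each $\sigma\in\Aut(A)$,
and $\rho(\sigma(x))=\sigma\rho(x)\sigma^{-1}$.

A path in $\cU$ means a sequence $h=(h^{(k)})_k$
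of piecewise smooth paths in $U(A)$.
It is a loop if it starts and ends at $1$.
It is $L$-Lipschitz if every $h^{(k)}$ is, and it is central if
\[ \lim_{k\to\infty}\max_t\lVert h^{(k)}(t)a-ah^{(k)}(t)\rVert=0
\quad\text{for all }a\in A. \]
We let $W(h)$ be the real sequence $(W(h^{(k)}))_k$.

\begin{lem}\label{approx}
Let $h$ be a path in $\cU$.
There are integers $0\leq n(k)\leq l(k)$ such that
the $\tau$-preserving conditional expectations $E_k$
onto the full matrix algebras $D_k=B_{n(k)}\cap A_{l(k)}$ satisfy
\[ \lim_{k\to\infty}\max_t\lVert E_k(h^{(k)}(t))-h^{(k)}(t)\rVert=0. \]
If $h$ is central, one can arrange that $n(k)\to\infty$.
\end{lem}
\begin{proof}
If $h$ is central, averaging over $U(A_n)$ shows that
$\max_t\dist(h^{(k)}(t),B_n)\to0$ for each $n$.
This remains true for $n=n(k)$ if $n(k)\to\infty$ slowly enough.
If $h$ is not central, take $n(k)=0$.
The range of $h^{(k)}$ is compact,
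$\bigcup_l(B_n\cap A_l)$ is dense in $B_n$, and
$\lVert E_k(a)-a\rVert\leq2\dist(a,D_k)$.
Hence any sufficiently large $l(k)$ will do.
\end{proof}

For large $k$ the elements $E_k(h^{(k)}(t))$ are invertible.
Their unitary parts form a path $\hat h^{(k)}$ in $U(D_k)$,
and $\hat h^{(k)}-h^{(k)}\to0$ uniformly.
If $h$ is a loop, then so is $\hat h$, and for large $k$
the two loops are homotopic. Thus
\begin{equation}\label{loop}
W(h^{(k)})=W(\hat h^{(k)})\in d_{n(k)}K.
\end{equation}

\begin{lem}\label{short}
For each $x\in\cU$ there is a $2\pi$-Lipschitz path from $1$ to $x$.
It can be chosen central if $x\in\cC$.
\end{lem}
\begin{proof}
Apply Lemma \ref{approx} to the constant path $x$.
Write $\hat x^{(k)}=e^{2\pi\ii b_k}$ and
$x^{(k)}=\hat x^{(k)}e^{2\pi\ii b_k'}$
with self-adjoint $b_k\in D_k$ and $b_k'\in A$ satisfying
$\lVert b_k\rVert\leq1/2$ and $\lVert b_k'\rVert\to0$.
Then $h^{(k)}(t)=e^{2\pi\ii tb_k}e^{2\pi\ii tb_k'}$ is as required.
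\end{proof}

Let $\cN$ be the group of real sequences
which, for each $n$, lie eventually in $d_nK$.
For $x\in\cC$, take a central path $h$ from $1$ to $x$ and define
\[ \Delta(x)=W(h)+\cN\in\R^\N/\cN. \]
By \eqref{loop}, the value of $W$ on a central loop belongs to $\cN$.
Hence $\Delta$ is well defined, and it is a homomorphism.
We put $\cH=\ker\Delta$.

\begin{lem}\label{null}
For each $x\in\cH$ there is a central $4\pi$-Lipschitz path $c$
from $1$ to $x$ with $W(c)=0$.
\end{lem}
\begin{proof}
Let $h$ be the central path of Lemma \ref{short}.
Then $\lvert W(h^{(k)})\rvert\leq1$, and
$W(h^{(k)})\in d_{r(k)}K$ for some $r(k)\to\infty$.
So $W(h^{(k)})=\pm\tau(p_k)$ for a projection $p_k\in B_{r(k)}$.
Put $c^{(k)}(t)=h^{(k)}(t)e^{\mp2\pi\ii tp_k}$.
\end{proof}

For $x,y\in\cG$ we write $x\equiv y$ when $xy^*\in\cH$.

\begin{lem}\label{extension}
\begin{enumerate}
\item The subgroup $\cH$ is normal in $\cG$,
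and $\cC/\cH$ lies in the center of $\cG/\cH$.
\item If $a,u\in\cG$ and $\sigma=\rho(a)$, then $\sigma(u)\equiv aua^*$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $h$ be a central path from $1$ to $x\in\cC$ and let $u\in\cG$.
The path $uhu^*$ is central,
because $u^{(k)*}bu^{(k)}$ converges for every $b\in A$.
Hence $\Delta(uxu^*)=\Delta(x)$, which gives both assertions.

(2) By (1), the class of $aua^*$ modulo $\cH$ is the same
for all $a\in\rho^{-1}(\sigma)$, so we are free to choose $a$.
Let $h$ be a path from $1$ to $u$.
As each $h^{(k)}$ has compact range and $\sigma$ is approximately inner,
there is $a\in\rho^{-1}(\sigma)$ with
\[ \max_t\lVert\sigma(h^{(k)}(t))-a^{(k)}h^{(k)}(t)a^{(k)*}\rVert<1/k. \]
The path $\sigma(h)(aha^*)^*$ joins $1$ to $\sigma(u)(aua^*)^*$.
It tends to $1$ uniformly, so it is central,
and the value of $W$ on it is $W(h)-W(h)=0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
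\section{Cohomology vanishing}

Let $S=[0,1]^2$.
In this section loops are parametrized by $\partial S$,
with base point $(0,0)$.

\begin{lem}\label{fill1}
Let $f_\lambda:\partial S\to U(M_{d(\lambda)})$, $\lambda\in\Lambda$,
be an equicontinuous family of loops based at $1$,
such that each $\det f_\lambda$ has winding number zero.
Then there is $j\in\N$ such that the loops $f_\lambda\otimes1_l$,
for $\lambda\in\Lambda$ and $l\geq j$,
extend to an equicontinuous family of maps
$S\to U(M_{d(\lambda)}\otimes M_l)$.
\end{lem}
\begin{proof}
Let $B$ be the $C^*$-product $\prod_\lambda M_{d(\lambda)}$.
Equicontinuity says that $F=(f_\lambda)_\lambda$ is
a continuous loop in $U(B)$.
Take $j$, $P$ and $Q$ as in Theorem \ref{Bott}.
The winding number of the determinant in the coordinate $\lambda$ is
$\rank P_\lambda-\rank Q_\lambda$, so these ranks agree.
Hence $Q=e^{\ii H}Pe^{-\ii H}$ for a self-adjoint $H\in M_j(B)$,
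found coordinate by coordinate with $\lVert H_\lambda\rVert\leq\pi$.
Moving $Q$ to $P$ through projections,
we see that $F\oplus1_{j-1}$ is null-homotopic.

For $l\geq j$, the loop $F\otimes1_l=\diag(F,\dots,F)$ is a product of
$l$ conjugates of $F\oplus1_{l-1}$ by permutation matrices.
So it extends to a continuous map $F_l:S\to U(M_l(B))$.
The coordinates of the finitely many maps $F_j,\dots,F_{2j-1}$
form an equicontinuous family.
Every $l\geq j$ is a sum of integers from $\{j,\dots,2j-1\}$,
so block diagonal sums of these coordinates give the desired extensions.
\end{proof}

\begin{prop}\label{fill2}
For each $\ep>0$ there is $M\in\N$ with the following property.
Let $z$ be a loop in $\cU$
which is $6\pi$-Lipschitz on each side of $S$ and has $W(z)=0$.
Then $z$ extends to a map $z:S\to\cU$ such that
\[ \lVert z(s)-z(t)\rVert\leq\ep
\quad\text{whenever }\lvert s-t\rvert\leq1/M. \]
If the loop is central, the extension can be chosen with values in $\cC$.
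\end{prop}
\begin{proof}
Let $\Lambda$ be the set of all maps $f:\partial S\to M_d$, $d\in\N$,
such that $f$ is $6\pi$-Lipschitz on each side, $f(0,0)=1$,
$1/4\leq f^*f\leq1$, and $\det f$ has winding number zero.
Their unitary parts $f(f^*f)^{-1/2}$ are equicontinuous,
since $t^{-1/2}$ is a uniform limit of polynomials on $[1/4,1]$.
Lemma \ref{fill1} gives $j\in\N$ and an equicontinuous family of extensions.
Choose $M$ so that each extension varies by at most $\ep$
between points at distance at most $1/M$.

Given $z$, apply Lemma \ref{approx} to it.
By \eqref{loop}, the map $E_k\circ z^{(k)}$ into the matrix algebra $D_k$
belongs to $\Lambda$ for large $k$.
Now $B_{n(k)}=D_k\otimes B_{l(k)}$,
and $B_{l(k)}$ contains a unital copy of $M_l$ for some $l\geq j$.
So the extension chosen above
extends $\hat z^{(k)}$ to a map $S\to U(B_{n(k)})$.
Use these maps to define $z$ on the interior of $S$.
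The estimate holds because
$\lVert z(t)-\hat z(t)\rVert=0$ for $t\in\partial S$.
In the central case $n(k)\to\infty$, so all values lie in $\cC$.
\end{proof}

The next theorem is the only place where Rohlin towers are used.

\begin{thm}\label{vanish}
Let $\alpha$ be a uniformly outer action of $\Z^2$ on $A$,
and let $\{u_g\}_{g\in\Z^2}$ be a family in $\cG$ satisfying
\begin{equation}\label{cocycle}
u_g\alpha_g(u_{g'})\equiv u_{g+g'}\qquad(g,g'\in\Z^2).
\end{equation}
For each $\ep>0$ there exist $v\in\cU$ and $c_1,c_2\in\cC$ such that
\[ \lVert u_{\xi_i}-c_iv\alpha_i(v^*)\rVert\leq\ep\qquad(i=1,2) \]
and the following hold.
\begin{enumerate}
\item[(a)] If \eqref{cocycle} holds with equality, then $c_1=c_2=1$.
\item[(b)] If every $u_g$ is in $\cC$, then $v\in\cC$.
\end{enumerate}
\end{thm}
\begin{proof}
Put $\cL=\{1\}$ in case (a) and $\cL=\cC$ otherwise.
For $y,y'\in\cU$, write $y\sim y'$ if $y\in\cL y'$.
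The maps $T_gy=u_g\alpha_g(y)$ preserve distances in $\cU$.
From \eqref{cocycle} and $u_g\alpha_g(\cL)u_g^*=\cL$ we get
\begin{equation}\label{T}
T_gT_{g'}y\sim T_{g+g'}y,\qquad y\sim y'\ \Longrightarrow\ T_gy\sim T_gy'.
\end{equation}
Take $M$ from Proposition \ref{fill2}, and let $m_1,m_2\geq M$.
We claim that there are $y_\omega\in\cU$ and $c_{i,\omega}\in\cL$,
for $\omega\in\Z_m$ and $i=1,2$, such that
\begin{equation}\label{orbit}
\lVert T_{\xi_i}y_\omega-c_{i,\omega}y_{\omega+\xi_i}\rVert\leq\ep,
\end{equation}
with $y_\omega\in\cC$ in case (b).

Let $\eta_i=-m_i\xi_i$, and
let $h_i$ be a path from $1$ to $T_{\eta_i}1=u_{\eta_i}$
as in Lemma \ref{short}.
By \eqref{cocycle}, the element
$x=(T_{\eta_1}T_{\eta_2}1)(T_{\eta_2}T_{\eta_1}1)^*$ is in $\cH$.
Let $c$ be a path from $1$ to $x$ as in Lemma \ref{null};
in case (a) we have $x=1$ and take $c$ constant.
Thus $c(s)\in\cL$ for all $s$.
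Define $z$ on $\partial S$ by
\begin{align*}
z(s,0)&=h_1(s), & z(s,1)&=c(s)\,T_{\eta_2}h_1(s), \\
z(0,t)&=h_2(t), & z(1,t)&=T_{\eta_1}h_2(t).
\end{align*}
These formulas agree at the four corners.
The loop $z$ is $6\pi$-Lipschitz on each side, it is central in case (b), and
\[ W(z)=W(h_1)+W(h_2)-(W(c)+W(h_1))-W(h_2)=0. \]
Extend $z$ to $S$ by Proposition \ref{fill2}, and put
\[ y_g=T_gz(g_1/m_1,g_2/m_2)\qquad
(0\leq g_1\leq m_1,\ 0\leq g_2\leq m_2). \]
In case (b) these lie in $\cC$.
If $g$ and $g+\xi_i$ are both in this rectangle, then
$T_{\xi_i}y_g\sim T_{g+\xi_i}z(g_1/m_1,g_2/m_2)$,
and the latter is within $\ep$ of $y_{g+\xi_i}$.
Moreover $z(1,t)=T_{\eta_1}z(0,t)$ and $z(s,1)\sim T_{\eta_2}z(s,0)$,
so \eqref{T} gives
\[ y_{(m_1,g_2)}\sim y_{(0,g_2)},\qquad y_{(g_1,m_2)}\sim y_{(g_1,0)}. \]
Hence the $y_g$ with $g_1<m_1$ and $g_2<m_2$, indexed by $\Z_m$,
satisfy the claim.

Now take $\Omega$ and $\{e_\omega\}$ from Theorem \ref{Rohlin},
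and apply the claim to each of the sets $\Z_m$ which make up $\Omega$.
We pass to $A^\infty$, where we may assume that the projections commute with
all $y_\omega$, $T_{\xi_i}y_\omega$ and $c_{i,\omega}$.
Then
\[ v=\sum_{\omega\in\Omega}y_\omega e_\omega\in A^\infty
\quad\text{and}\quad
c_i=\sum_{\omega\in\Omega}c_{i,\omega}e_{\omega+\xi_i}\in A_\infty \]
are unitaries, and
\[ u_{\xi_i}\alpha_i(v)-c_iv=\sum_{\omega\in\Omega}
(T_{\xi_i}y_\omega-c_{i,\omega}y_{\omega+\xi_i})e_{\omega+\xi_i} \]
has norm at most $\ep$ by \eqref{orbit}.
In case (a) we have $c_i=1$, and in case (b) we have $v\in A_\infty$.
Representing $v$ and $c_i$ by sequences of unitaries finishes the proof.
\end{proof}

\begin{cor}\label{local}
Let $\alpha$ be uniformly outer, let $\cF\subset A$ be finite and let $\ep>0$.
Then $\alpha$ has an open neighborhood $\cO$ with the following property.
For every $\alpha$-cocycle $u$ with $\alpha^u\in\cO$,
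there is $v\in U(A)$ such that
\[ \lVert u_{\xi_i}-v\alpha_i(v^*)\rVert<\ep,\qquad
\lVert va-av\rVert<\ep\qquad(i=1,2,\ a\in\cF). \]
\end{cor}
\begin{proof}
Otherwise there are cocycles $u^{(k)}$ with $\alpha^{u^{(k)}}\to\alpha$,
none of which admits such a $v$.
The sequences $u_g=(u_g^{(k)})_k$ lie in $\cC$
and satisfy \eqref{cocycle} with equality.
Theorem \ref{vanish} gives $v\in\cC$ with
$\lVert u_{\xi_i}-v\alpha_i(v^*)\rVert\leq\ep/2$.
For large $k$, the unitary $v^{(k)}$ contradicts the choice of $u^{(k)}$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Invariants}

Let $\alpha$ be an action of $\Z^2$ on $A$.
Choose $u_1,u_2\in\cG$ with $\rho(u_i)=\alpha_i^{-1}$, and put
\[ x_\alpha=u_1\alpha_1(u_2)(u_2\alpha_2(u_1))^*. \]
Since $\alpha_1$ and $\alpha_2$ commute, $x_\alpha$ is in $\cC$.

\begin{lem}\label{commutator}
For all $a_1,a_2\in\cG$ with $\rho(a_i)=\alpha_i$, we have
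$a_2a_1\equiv x_\alpha a_1a_2$.
In particular, $\Delta(x_\alpha)$ is independent of $u_1$ and $u_2$.
\end{lem}
\begin{proof}
By Lemma \ref{extension} (1),
the class of $a_2a_1(a_1a_2)^*$ modulo $\cH$ is independent of the $a_i$,
so we may take $a_i=u_i^*$.
Lemma \ref{extension} (2) gives
$u_1\alpha_1(u_2)\equiv(a_1a_2)^*$ and $u_2\alpha_2(u_1)\equiv(a_2a_1)^*$.
Hence $a_2a_1\equiv a_1a_2x_\alpha\equiv x_\alpha a_1a_2$.
\end{proof}

For a prime $p$, let $\nu_p$ be the $p$-adic valuation
and let $\zeta(p)=\sup_n\nu_p(d_n)$.
Following \cite{KM}, we write $\cP(A)$ for
the set of primes with $1\leq\zeta(p)<\infty$,
and $\theta(p)=p^{\zeta(p)}$ for such primes.
For $d\in\N$ we have
\begin{equation}\label{valuation}
dK=\{t\in\Q\mid\nu_p(t)\geq\nu_p(d)-\zeta(p)\text{ for all primes }p\}.
\end{equation}
Thus $\theta(p)K=\{t\in K\mid\nu_p(t)\geq0\}$,
and $K/\theta(p)K$ is cyclic of order $\theta(p)$,
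generated by $1/\theta(p)$.
Also $d_nK\subset\theta(p)K$ for large $n$.

Write $\Delta(x_\alpha)=(t_k)_k+\cN$.
If $h_i$ is a path from $1$ to $u_i$, then
$h_1\alpha_1(h_2)(h_2\alpha_2(h_1))^*$ is
a path from $1$ to $x_\alpha$ on which $W$ vanishes.
So $t_k\in K$ for large $k$, by \eqref{loop}.
The shifted sequences $(u_i^{(k+1)})_k$ are another choice of the $u_i$,
so $(t_{k+1}-t_k)_k\in\cN$ by Lemma \ref{commutator}.
Therefore, for each $p\in\cP(A)$,
the class of $t_k$ in $K/\theta(p)K$ is eventually constant.

\begin{df}
We denote this eventual value by $[\alpha](p)$, and put
\[ [\alpha]=([\alpha](p))_p\in\prod_{p\in\cP(A)}K/\theta(p)K
\cong\prod_{p\in\cP(A)}\Z/\theta(p)\Z. \]
\end{df}

This is the invariant of \cite[Section 5]{KM}.
There one fixes a unital copy $D$ of $M_{\theta(p)}$ in $A$,
unitaries $u_i$ with $\Ad u_i\circ\alpha_i$ close enough to the identity,
and a path $h$ from $1$ to $u_1\alpha_1(u_2)(u_2\alpha_2(u_1))^*$
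almost commuting with $D$.
The invariant is $W(h)$ modulo $\tau(K_0(A\cap D'))=\theta(p)K$.
For large $k$, the $k$-th terms of our sequences are such data.

\begin{lem}\label{equal}
If $[\alpha]=[\beta]$, then $x_\alpha\equiv x_\beta$.
\end{lem}
\begin{proof}
Write $\Delta(x_\alpha x_\beta^*)=(t_k)_k+\cN$ and fix $n$.
For large $k$, the number $t_k$ lies in $K$, and also in $\theta(p)K$
for each of the finitely many $p\in\cP(A)$ dividing $d_n$.
By \eqref{valuation}, it then lies in $d_nK$.
\end{proof}

\begin{lem}\label{invariance}
If $\alpha$ and $\beta$ are cocycle conjugate, then $[\alpha]=[\beta]$.
If they are outer conjugate, then
$[\alpha](p)=[\beta](p)$ for all but finitely many $p$.
\end{lem}
\begin{proof}
If $\beta=\sigma\circ\alpha\circ\sigma^{-1}$, we can take
$x_\beta=\sigma(x_\alpha)$, and so $[\beta]=[\alpha]$.
It remains to treat the case $\beta_i=\Ad w_i\circ\alpha_i$ with $w_i\in U(A)$.
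As $\beta_1$ and $\beta_2$ commute and $A$ has trivial center,
\[ w_1\alpha_1(w_2)=e^{2\pi\ii t}w_2\alpha_2(w_1) \]
for some $t\in\R$. For a cocycle we take $t=0$.
Compute $x_\beta$ from the sequences $u_i'=u_iw_i^*$.
We have $u_1'\beta_1(u_2')=u_1\alpha_1(u_2)(w_1\alpha_1(w_2))^*$,
and likewise with the indices exchanged.
Hence $x_\alpha=e^{2\pi\ii t}x_\beta$.
A path of scalars is central, so $t\in K$ and
$[\alpha](p)-[\beta](p)=t+\theta(p)K$.
This is zero unless $p$ divides the denominator of $t$.
\end{proof}

The last lemma of this section determines the range of the invariant.
It is not needed for Theorem \ref{main1}.

\begin{lem}\label{model}
There are uniformly outer actions $\gamma^f$ on $A$,
for $f\in\prod_{p\in\cP(A)}K/\theta(p)K$, such that $[\gamma^f]=f$,
and such that $\gamma^f$ and $\gamma^{f'}$ are outer conjugate
whenever $f$ and $f'$ differ at only finitely many primes.
\end{lem}
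\begin{proof}
Write $A=\bigotimes_qM_q$, where $q$ runs through
the numbers $\theta(p)$ for $p\in\cP(A)$ and
the powers $p,p^2,\dots$ of the primes with $\zeta(p)=\infty$.
Let $X_q,Y_q\in M_q$ be the shift and clock unitaries,
so that $Y_qX_q=e^{2\pi\ii/q}X_qY_q$.
For $q=\theta(p)$ define $0\leq j_q<q$ by $f(p)=j_q/q+qK$,
and put $j_q=0$ for the other $q$.
Let $Z_q=Y_q^{j_q}$ if $j_q\neq0$,
and $Z_q=X_q^{\lfloor\sqrt q\rfloor}$ if $j_q=0$.
Define $\gamma=\gamma^f$ by
\[ \gamma_1=\bigotimes_q\Ad X_q,\qquad\gamma_2=\bigotimes_q\Ad Z_q. \]
Changing finitely many $j_q$ changes $\gamma$ by inner automorphisms.
Lemma \ref{commutator}, applied to the partial tensor products, gives
$\Delta(x_\gamma)=(\sum_{q\leq k}j_q/q)_k+\cN$. Hence $[\gamma]=f$.

Let $g\neq0$.
The automorphism $\gamma_g$ multiplies $X_q$ and $Y_q$ by scalars.
If both scalars are $1$, then
either $q=\theta(p)$ with $p$ dividing $g_1$ and $g_2$,
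or $q$ divides $g_1+g_2\lfloor\sqrt q\rfloor$.
This happens for only finitely many $q$.
For every other $q$, the spectral projections of $X_q$ or of $Y_q$ form
a partition of unity $\{e_r\}$ in $M_q$ with $e_r\gamma_g(e_r)=0$.
Now let $a\in A$ and $\ep>0$.
Any projection of $A$ has the form $wew^*$,
with $w\in U(A)$ and $e$ a projection in a finite tensor product.
Choose $b$ in a finite tensor product
with $\lVert b-w^*a\gamma_g(w)\rVert<\ep$,
and take $q$ as above such that $M_q$ commutes with $e$ and $b$.
The projections $p_r=wee_rw^*$ have sum $wew^*$.
Since $e_rb\gamma_g(e_r)=0$, they satisfy $\lVert p_ra\gamma_g(p_r)\rVert<\ep$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Classification}

\begin{prop}\label{exist}
Let $\alpha$ and $\beta$ be actions of $\Z^2$ on $A$
with $\alpha$ uniformly outer and $[\alpha]=[\beta]$.
Then every neighborhood of $\beta$ contains $\alpha^w$
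for some coboundary $w$.
\end{prop}
\begin{proof}
Choose $a_i,b_i\in\cG$ with $\rho(a_i)=\alpha_i$ and $\rho(b_i)=\beta_i$.
For $g\in\Z^2$ put
\[ a_g=a_1^{g_1}a_2^{g_2},\qquad b_g=b_1^{g_1}b_2^{g_2},\qquad u_g=b_ga_g^*. \]
Lemma \ref{commutator} and Lemma \ref{extension} (1) give
$a_ga_{g'}\equiv x_\alpha^{g_2g_1'}a_{g+g'}$ and
$b_gb_{g'}\equiv x_\beta^{g_2g_1'}b_{g+g'}$.
By Lemma \ref{extension} (2) and Lemma \ref{equal},
\[ u_g\alpha_g(u_{g'})\equiv u_ga_gu_{g'}a_g^*
=b_gb_{g'}(a_ga_{g'})^*\equiv u_{g+g'}. \]
Given $\ep>0$, take $v$, $c_1$ and $c_2$ from Theorem \ref{vanish}.
Then $v\alpha_i(v^*)$ is within $\ep$ of $c_i^*u_{\xi_i}$,
and $\rho(c_i^*u_{\xi_i})=\beta_i\circ\alpha_i^{-1}$.
So the coboundaries $w^{(k)}_g=v^{(k)}\alpha_g(v^{(k)*})$ satisfy
\[ \limsup_{k\to\infty}
\lVert\Ad w^{(k)}_{\xi_i}\circ\alpha_i(a)-\beta_i(a)\rVert
\leq2\ep\lVert a\rVert \]
for all $a\in A$ and $i=1,2$.
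As $\ep$ is arbitrary, the assertion follows.
\end{proof}

We can now prove the theorem of Katsura and Matui.
What remains is the Evans-Kishimoto intertwining argument \cite{EK},
which we write out in full.

\begin{thm}\label{main1}
For uniformly outer actions $\alpha$ and $\beta$ of $\Z^2$
on a UHF algebra $A$, the following are equivalent.
\begin{enumerate}
\item $[\alpha]=[\beta]$.
\item $\alpha$ and $\beta$ are cocycle conjugate.
\end{enumerate}
\end{thm}
\begin{proof}
Lemma \ref{invariance} shows that (2) implies (1). Assume (1).
Let $\cF_0\subset\cF_1\subset\cdots$ be finite sets with dense union in $A$.
We construct actions $\gamma^n$,
conjugate to $\alpha$ for even $n$ and to $\beta$ for odd $n$,
and unitaries $V_n\in A$.
All these actions are uniformly outer and have the same invariant.
Once $\gamma^n$ and $V_n$ are chosen, let $\cO_n$ be
the open neighborhood of $\gamma^n$ given by Corollary \ref{local}
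for $\cF_n\cup V_n\cF_nV_n^*$ and $2^{-n}$.
We shrink it so that
\begin{equation}\label{close}
\lVert\gamma_i(a)-\gamma^n_i(a)\rVert<2^{-n}
\qquad(\gamma\in\cO_n,\ a\in\cF_n,\ i=1,2).
\end{equation}

Put $\gamma^0=\alpha$ and $V_0=V_1=1$.
By Proposition \ref{exist}, some conjugate $\gamma^1$ of $\beta$ lies in $\cO_0$.
Suppose that we have reached $\gamma^{n+1}\in\cO_n$ and $V_{n+1}$.
Then $\cO_n\cap\cO_{n+1}$ is a neighborhood of $\gamma^{n+1}$.
By Proposition \ref{exist}, there is a $\gamma^n$-coboundary $u^n$ such that
\[ \gamma^{n+2}=(\gamma^n)^{u^n}\in\cO_n\cap\cO_{n+1}. \]
By the choice of $\cO_n$, there is $v_n\in U(A)$ with
\[ \lVert u^n_{\xi_i}-v_n\gamma^n_i(v_n^*)\rVert<2^{-n},\qquad
\lVert v_na-av_n\rVert<2^{-n} \]
for $i=1,2$ and $a\in\cF_n\cup V_n\cF_nV_n^*$.
Put $V_{n+2}=v_nV_n$. This completes the induction.

On $\cF_n$, the maps $\Ad V_{n+2}$ and $\Ad V_n$ differ by less than $2^{-n}$,
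and so do their inverses.
Hence $\Ad V_{2n}$ and $\Ad V_{2n+1}$ converge, together with their inverses,
to automorphisms $\sigma_0$ and $\sigma_1$.
Let $\delta^n=\Ad V_n^*\circ\gamma^n\circ\Ad V_n$.
Then $\delta^{n+2}=(\delta^n)^{w^n}$ for the $\delta^n$-cocycle
\[ w^n_g=V_n^*v_n^*u^n_g\gamma^n_g(v_n)V_n, \]
which satisfies $\lVert w^n_{\xi_i}-1\rVert<2^{-n}$.
The products $w^{2n}_g\cdots w^2_gw^0_g$ are $\gamma^0$-cocycles.
They converge for $g=\xi_1,\xi_2$, hence for all $g$,
to a $\gamma^0$-cocycle $w$.
In the same way the odd products converge to a $\gamma^1$-cocycle $w'$.
Therefore
\[ \gamma^{2n}\to\sigma_0\circ(\gamma^0)^w\circ\sigma_0^{-1},\qquad
\gamma^{2n+1}\to\sigma_1\circ(\gamma^1)^{w'}\circ\sigma_1^{-1}. \]
The two limits coincide by \eqref{close}, because $\gamma^{n+1}\in\cO_n$.
So $\alpha=\gamma^0$ is cocycle conjugate to $\gamma^1$, and hence to $\beta$.
\end{proof}

If $A\cong A\otimes A$, then $\cP(A)$ is empty, and we obtain the following.

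\begin{cor}
A UHF algebra of infinite type carries
exactly one uniformly outer action of $\Z^2$ up to cocycle conjugacy.
\end{cor}

\begin{rem}
As in \cite[Remark 6.7]{KM}, the cocycle in Theorem \ref{main1}
can be taken arbitrarily close to $1$ on the generators.
Suppose that $\alpha^u$ is conjugate to $\beta$ and let $\ep>0$.
Theorem \ref{vanish} (a), applied to the constant sequences $u_g$,
gives $v\in U(A)$ with $\lVert v^*u_{\xi_i}\alpha_i(v)-1\rVert<\ep$.
The perturbation of $\alpha$ by the cocycle $v^*u_g\alpha_g(v)$ is
$\Ad v^*\circ\alpha^u\circ\Ad v$, which is still conjugate to $\beta$.
\end{rem}

We end with the classification up to outer conjugacy
(\cite[Theorem 6.8]{KM}).

\begin{thm}\label{main2}
For uniformly outer actions $\alpha$ and $\beta$ of $\Z^2$
on a UHF algebra $A$, the following are equivalent.
\begin{enumerate}
\item $[\alpha]$ and $[\beta]$ differ at only finitely many $p\in\cP(A)$.
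\item $\alpha$ and $\beta$ are outer conjugate.
\end{enumerate}
\end{thm}
\begin{proof}
Lemma \ref{invariance} shows that (2) implies (1).
By Theorem \ref{main1}, $\alpha$ and $\beta$ are cocycle conjugate to
the actions $\gamma^{[\alpha]}$ and $\gamma^{[\beta]}$ of Lemma \ref{model},
and under (1) these two are outer conjugate.
\end{proof}

\end{document}
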